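# Domain-wall roughness in thermal creep: crossover length and avalanche cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** A domain wall creeping below the depinning field is expected to look critical up to an avalanche length. This length has been fitted to experiments and estimated by scaling arguments and simulations. Here we determine it rigorously for an elastic line with Arrhenius jumps between random pins. Let $\zeta$ be the zero-temperature roughness exponent and $\ell=T^{-1/(2-\zeta)}$. Up to factors smaller than any power, no avalanche is higher than $\ell^{\zeta}$ and no slope exceeds $\ell^{\zeta-1}$, with $\ell\le T^{-2}$. These bounds need no scaling hypothesis. If the zero-temperature width scales with a single exponent $\zeta>1$, the depinning roughness ends precisely at $\ell$.

## I. Introduction

A magnetic domain wall driven by a field $H$ below the depinning field $H_{\rm d}$ advances by thermal activation. Its velocity follows the creep law of an elastic line in a random medium [1,2].

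Its geometry is measured by the roughness function $B(r)=\langle[u(x+r)-u(x)]^2\rangle$ and described by three reference states [2,3]. The equilibrium exponent $2/3$ applies below the size $\ell_{\rm opt}$ of an activated event. The depinning exponent $\zeta\approx1.25$ applies up to the avalanche length $\ell_{\rm av}$, and the thermal exponent $1/2$ beyond it. The depinning state is super-rough: for a wall of length $L$, $B(r)\sim L^{2\zeta-2}r^2$ [4]. A finite $\ell_{\rm av}$ should stop this growth with $L$.

Albornoz *et al.* [5] obtained a finite $\ell_{\rm av}$ below $H_{\rm d}$ in GdFeCo by fitting an assumed structure factor, and left open the law that it obeys. A thermal crossover length had also been identified in a lattice model [6]. With $\nu=1/(2-\zeta)$, the functional renormalization group gives $\ell_{\rm av}\sim T^{-\nu/\beta_{\rm dep}}\approx T^{-5.4}$ [2], while an argument on barrier gaps gives $T^{-1}$ [7]. De Geus, Rosso and Wyart [8] proposed $T^{-\nu}$ from a scaling argument and simulations, and Russo *et al.* [9] found this law numerically for a line. We know of no proof of any of these laws. The nearest rigorous work concerns ground states [10] or athermal fronts away from threshold [11].

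In this work we prove the law proposed in Ref. [8] for the narrow-well model of Purrello *et al.* [12] with linear barriers. We also bound the avalanche heights and the slopes everywhere along the wall.

## II. Model details and methods

The wall consists of heights $u_j$, $-L\le j\le L$, where $L\ge2$ is a power of two. Each column $j$ contains an independent Poisson process of pins with unit density. Each pin independently carries a threshold $\theta\in[0,1]$, with any fixed law, and an exponential clock of mean one. A site jumps to its next pin when the time integral of

$$\Gamma_j=\exp[(\Delta_1u_j+f-\theta_j)/T] \tag{1}$$

since its arrival reaches the clock. Here $\Delta_ru_j=u_{j+r}+u_{j-r}-2u_j$ and $0<T\le1$. Unlike Ref. [12], we do not cap the rate. The ends are pulled as $u_{\pm L}=Vt$, and we study the steady state (App. A).

At zero temperature, a configuration is *stable* if $\Delta_1u_j+f\le\theta_j$ at all interior sites. The minimum of two stable configurations is stable. Every segment with end values $\alpha,\beta$ therefore has a lowest stable configuration $Z^f[\alpha,\beta]$, whose restriction to a subsegment is again lowest. This is the depinning state, reached by quasistatic pulling.

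We use three exact properties.

- *No passing* [13]. Ordered walls with ordered ends remain ordered. On a shared pin, the upper wall arrives first and has the larger rate.
- *Tilt symmetry* [14]. Translating each column by a fixed $\phi_j$ preserves the law of the medium. It maps $u$ to $u+\phi$ and $f$ to $f-\Delta_1\phi$.
- *Time rescaling.* Adding $T\ln V$ to $f$ multiplies all rates by $V$.

Let $U$ be the steady state for $f=0$ and $V=1$. The last two properties give, in law,

$$u_j(t)=U_j(Vt)+\tfrac12(T\ln V-f)(j^2-L^2). \tag{2}$$

Likewise, on $[-r,r]$, $Z^f[\alpha,\beta]$ has the law of $Z^0[0,0]$ plus the chord plus $f(r^2-j^2)/2$.

Let $Z_0$ be the central value of $Z^0[0,0]$ on $[-r,r]$. We **define** $\zeta$ as the smallest number $\ge1$ such that $\|Z_0-\langle Z_0\rangle\|_p\le r^{\zeta+o(1)}$ for every $p$, and set

$$\ell=T^{-1/(2-\zeta)},\qquad h=\ell^\zeta=T\ell^2. \tag{3}$$

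The width is $W_T(L)=\langle|u_0-\langle u_0\rangle|\rangle$, and $W_0(L)$ is the same quantity for $Z_0$.

Put $N=L/T$. A quantity is *negligible* if it decays faster than every power of $N$. As in random-matrix theory, $X\prec Y$ means that $\Pr(|X|>N^\varepsilon Y)$ is negligible for every $\varepsilon>0$.

**Main result.** *We have $\zeta\le3/2$, so $\ell\le T^{-2}$. Uniformly in $T$, $L$, $f$ and $V$, the following hold.*

*(a) The widths satisfy*

$$W_T(L)-W_0(L)\prec TL^2=L^\zeta(L/\ell)^{2-\zeta}. \tag{4}$$

*(b) Fix $\varepsilon,n>0$. Except with negligible probability, for all $j$ and $0\le t\le t'\le N^n/V$,*

$$|u_j(t')-u_j(t)-V(t'-t)|\le\tfrac12V(t'-t)+N^\varepsilon h. \tag{5}$$

*(c) For $L\ge\ell$, the fluctuation $\tilde u=u-\langle u\rangle$ satisfies*

$$\max_j|\tilde u_{j+1}-\tilde u_j|\prec\ell^{\zeta-1}. \tag{6}$$

*Hence its roughness function obeys $B(r)\prec\ell^{2\zeta-2}r^2$, and $W_T(L)\prec\ell^{\zeta-1}L$.*

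In the proofs $K=N^\varepsilon$ with $\varepsilon$ small, $N$ is large, and negligible events are discarded. Estimates hold simultaneously for polynomially many parameter values. By monotonicity they then hold for all times and end values in a polynomial range. Heights have polynomially bounded moments (App. A), so the estimates also bound moments. All arguments apply, with the same $N$, to any dyadic half-length $R\le L$.

We use Burkholder's inequality [15] in the form $\|\sum d_k\|_p\le C_p(\sum\|d_k\|_p^2)^{1/2}$, for martingale increments $d_k$ and $p\ge2$.

## III. Characterization of the wall below the crossover

Let $f_\pm=\pm KT$. In a polynomial range of heights, all clocks lie in $[e^{-K/2},K]$.

A site of $U$ that is stable at force $f_+$ has rate at most $e^{-K}$, and its rate only grows while it waits. It would need a time $e^{K/2}$ to jump, whereas waiting times are polynomial by Eq. (A1). Thus every jump is one that the zero-temperature dynamics allows at $f_+$. Since the wall comes from far below, it cannot pass a configuration stable at $f_+$.

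A site that is unstable at $f_-$ has rate at least $e^K$ and leaves within a time $Ke^{-K}$. The total time during which such a site exists is therefore below a negligible number $s_0$. We call all other times *quiet*. By stationarity, a given time is quiet except with negligible probability. At a quiet time, on every segment $[a,b]$,

$$Z^{f_-}[U_a,U_b]\le U\le Z^{f_+}[U_a,U_b]. \tag{7}$$

On the whole wall, $Z^0$ lies between the same bounds. Their mean separation at the center is $KTL^2$. This proves (a).

For local information, write $\langle Z_0\rangle=-c_rr^2/2$. The restriction property and the definition of $\zeta$ give $\Delta_rZ^f_j-(c_r-f)r^2\prec r^\zeta$. The identity

$$\Delta_{2r}Y_j=\Delta_rY_{j-r}+2\Delta_rY_j+\Delta_rY_{j+r} \tag{8}$$

then gives $c_{2r}-c_r\prec r^{\zeta-2}$. Set $f_{\rm c}=c_L$ and sum over scales. For dyadic $r$,

$$|\Delta_rY_j-f_{\rm c}r^2|\le CK(r^\zeta+Tr^2), \tag{9}$$

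where $Y$ is $Z^{f_\pm}$ or, by Eq. (7), $U$ at a quiet time.

Repeated bisection gives the following *interpolation rule*. Suppose $|\Delta_rY|\le e(r)$ for all dyadic $r$ on a segment of dyadic length. Then $Y$ is within $\sum_re(r)$ of its chord, and its slopes are within $\sum_re(r)/r$ of the chord's slope.

## IV. Crossover out of the depinning state

### A. Self-averaging along the wall

We first show that a wall of half-length $R$ satisfies

$$U_x-\langle U_x\rangle\prec E(R),\qquad E(R)=h\max(1,R/\ell)^{3/2}. \tag{10}$$

For $R\le\ell$ this follows from Eq. (9). For $R>\ell$, let $t_x$ be the first time at which $U_x>0$. By stationarity, $t_x$ has the law of $-U_x(0)$.

Divide the columns into $O(R/\ell+\ln N)$ blocks, the first being $\{x\}$. Each block is the interior of a segment $[a,b]$ of dyadic length $n\le2\ell$. Equation (9) and interpolation show that a block acts on its neighbors like a spring:

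$$
\begin{aligned}
|Z^{f_\pm}_{a+1}-\alpha-(\beta-\alpha)/n+f_{\rm c}(n-1)/2|&\le q,\\
|Z^{f_\pm}_{b-1}-\beta-(\alpha-\beta)/n+f_{\rm c}(n-1)/2|&\le q,
\end{aligned} \tag{11}
$$

with $q=K^2h/\ell$. We reveal the blocks outward from $x$, first to the right and then to the left. By symmetry it suffices to treat a block on the right.

From the medium $\omega$, build a medium $\omega'$. Keep the columns $j\le a$, resample the block, and translate each column $j\ge b$ by

$$\phi_j=2qn+4q(j-b).$$

Let $Z=Z^{f_+}[\alpha,\beta]$ in $\omega$, and $Z'=Z^{f_-}[\alpha,\beta+\phi_b]$ in $\omega'$. Equation (11) gives

$$Z'_{a+1}\ge Z_{a+1},\qquad Z'_{b-1}\ge Z_{b-1}+\phi_{b-1}. \tag{12}$$

The shift $\phi$ is affine, so it exerts no force, and $\phi_R\le8qR$.

Compare $u'(t)=U(t+8qR)$ in $\omega'$ with the wall $\hat U$ of App. A in $\omega$, which starts far below at a finite time. We claim that outside the block $u'$ stays above $\hat U$ on the left and above $\hat U+\phi$ on the right, with a delay $s_0$ per jump of $\hat U$.

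Suppose this holds before a given jump. At a quiet time of $u'$, at most $s_0$ later, take $\alpha=u'_a$ and $\beta=u'_b-\phi_b$. Inside the block, $\hat U\le Z$ and $u'\ge Z'$, as in Sec. III. By Eq. (12), each outside site of $u'$ then has neighbors at least as high as required, and no passing extends the claim through the jump.

The total delay is negligible. With App. A we obtain

$$t_x(\omega')\le t_x(\omega)+8qR+2.$$

This includes the block $\{x\}$, by the first inequality in Eq. (12).

Both media have the correct law. Condition on the revealed blocks of either one, including the current block. The other is then distributed as a medium in which the current block is still unknown. These two conditionings bound the martingale increment of $t_x$ on both sides by $8qR+2$, up to negligible errors. Burkholder's inequality gives Eq. (10).

At zero temperature the same argument applies to $Z^0[t,t]$ with single columns as blocks. Equation (11) is then trivial, with $q=K$ and no $f_{\rm c}$ term. The outside part of the primed wall, shifted back and joined to $Z$ inside, is stable in $\omega$, so it bounds the unprimed wall. There are $O(R)$ increments of size $O(KR)$. This proves $\zeta\le3/2$ without using Sec. III.

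We next find the mean profile $m_j=\langle U_j(0)\rangle$, writing $m_0=-g_RR^2/2$. By Eqs. (10) and (A1),

$$|U_j(t)-t-m_j|\le KE(R)+|t|/N^3\quad\text{for all }t\le0.$$

A subsegment of half-length $r$ therefore lies between two steady states pulled at velocities $1\pm N^{-3}$. Averaging and using Eq. (2) gives $\Delta_rm_j-g_rr^2\prec E(R)$.

Equation (8) with $R=2r$ gives $g_{2r}-g_r\prec E(r)/r^2$. Hence $g_r-g_L\prec E(r)/r^2$, and interpolation yields $m_j-g_L(j^2-R^2)/2\prec E(R)$.

Define the creep velocity $v=e^{(f-g_L)/T}$. Section III shows that $g_L-f_{\rm c}\prec T$. By the symmetries, on any segment of half-length $R$, every profile

$$\Pi=a_0+a_1j+Vt+\tfrac12T\ln(V/v)\,j^2 \tag{13}$$

is followed within $KE(R)$ by an exact trajectory. Using a fine grid, this holds simultaneously for $a_0$, $a_1$, $V/v$ and $vt$ in polynomial ranges.

### B. Determination of the avalanche cutoff

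By Eq. (2) we may take $V=v$. Measure lengths in units of $\ell$, heights in units of $h$ and times in units of $h/v$. Put $\Lambda=L/\ell$ and $w=u-t$.

The profiles (13) solve $\partial_tu=\exp(\partial_x^2u)$, whose linearization is the heat equation. Let $P_s$ be the heat semigroup on $[-\Lambda,\Lambda]$ with zero boundary values, and define

$$D_s(t)=w(t)-P_sw(t-s). \tag{14}$$

If $\Lambda^2<K^{45}$, statement (b) already follows from Eq. (10), since $\varepsilon$ is arbitrary. Otherwise, App. C shows that at some scale $s\in[K^{45}/2,K^{45}]$,

$$|D_s|\le K^{-3}s,\qquad|\partial_x^2P_sw|\le CK^{-3}\ln N. \tag{15}$$

The increment over this time is

$$w(t+s)-w(t)=D_s(t+s)+(P_s-1)D_s(t)+(P_{2s}-P_s)w(t-s).$$

By Eq. (15) it is at most $s/2$ in absolute value. Adding such steps, and using that $u$ never decreases, proves (b).

### C. Saturation of the slope

Steady motion allows averaging in time. We return to lattice units and to $U$, and show that for $R\ge\ell$

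$$U_x-\langle U_x\rangle\prec hR/\ell. \tag{16}$$

The occupied positions and thresholds form a Markov state $X_t$. Let $F_t(X)=\langle U_x(0)\mid X_t=X\rangle$ and $h_1=Kh$.

Consider two steady walls $u,u'$ in states $X,X'$ at a time $t\le-6h_1$, with the ends of $u'$ no lower up to time zero. Raise $u'$, with its ends and medium, by $20h_1+\max_j(u_j-u'_j)_+$. Give both walls the same unexplored pins above the raised wall.

By (b), during the next time $6h_1$ every site of $u'$ jumps, while no site of $u$ advances more than $10h_1$. The walls are then ordered in a common medium, and they remain so. Therefore

$$F_t(X)\le F'_t(X')+20h_1+\max_j(u_j-u'_j)_+, \tag{17}$$

where $F'$ refers to $u'$ before raising. Failures of (b) contribute an error with negligible moments.

Follow the martingale $F_t(X_t)$ in steps of $6h_1$, starting at $t=-S$ with $S\approx K^2TR^2$. Two continuations of one state differ by at most $10h_1$ after a step. Equation (17) thus bounds each increment by $Ch_1$, and

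$$U_x(0)-F_{-S}\prec\sqrt{h_1S}\approx K^{3/2}hR/\ell.$$

It remains to control $F_{-S}$. Suppose $U_j-\langle U_j\rangle\prec Q$ for all $j$, with $Q\le TR^2$. Equation (10) provides this for $Q=TR^2$.

Put $\gamma=2KQ/S$. At time $-S$, independent steady walls pulled at velocities $1-\gamma$ and $1+\gamma$ lie above and below $U$, respectively. At time zero their means differ from $m_x$ by at most $\gamma TR^2$. Averaging Eq. (17) over their states gives

$$|F_{-S}-m_x|\le CQ/K+Ch_1.$$

We may thus replace $Q$ by $Q/K+K^{3/2}hR/\ell$ whenever this is smaller. After $O(1/\varepsilon)$ repetitions we obtain Eq. (16).

The derivation of Eq. (13) now holds with $E(R)=h\max(1,R/\ell)$. For $V=v$, App. C deduces that $\Delta_ru\prec hr/\ell$ when $r\ge\ell$. For $r<\ell$ the same bound follows from Eq. (9). Interpolation bounds all slopes by $h/\ell=\ell^{\zeta-1}$ in the sense of $\prec$. With Eq. (2), this proves (c).

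### D. Discussion

Statements (b) and (c) are unconditional. Since $\zeta\le3/2$, avalanche heights are at most $T^{-3}$ and slopes at most $T^{-1}$, up to factors $N^\varepsilon$. Some dependence on $L$ is unavoidable, because the largest gap between pins grows like $\ln L$.

To locate the crossover from both sides, assume that $W_0(L)=L^{\zeta+o(1)}$ with $\zeta>1$. This assumption concerns zero temperature only, where simulations of the model give $\zeta\approx1.25$ [12]. For $L\approx T^{-a}$ and $T\to0$, statements (a) and (c) give

$$\frac{W_T(L)}{W_0(L)}\to\begin{cases}1,&0<a<\nu,\\0,&a>\nu.\end{cases} \tag{18}$$

Hence $\ell_{\rm av}=T^{-\nu+o(1)}$. In this model, both $T^{-1}$ and $T^{-\nu/\beta_{\rm dep}}$ are excluded.

The following comparison with experiment is heuristic. Identify the lattice spacing with $\ell_{\rm opt}$, as in Ref. [8], and $1/T$ with $d\ln v/d\ln H$. At laboratory temperature $\Theta$, the creep law then gives

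$$\ell_{\rm av}\sim L_{\rm c}\,(T_{\rm d}/4\Theta)^{4/3}(H/H_{\rm d})^{-13/12},$$

where $L_{\rm c}$ is the Larkin length and $T_{\rm d}$ the depinning temperature. The example of Ref. [5] has $\Theta=275$ K, $T_{\rm d}=14700$ K, $L_{\rm c}=0.26\,\mu$m and $H/H_{\rm d}=0.3$. The formula gives $30\,\mu$m, against the fitted $22\,\mu$m. The prefactor is unknown, so only the order of magnitude is meaningful.

## V. Conclusions

We proved that any positive temperature cuts off the avalanche heights and the super-roughness of this creeping line. Both cutoffs are set by the length $T^{-1/(2-\zeta)}$, which is sharp under zero-temperature scaling.

Beyond that length we showed that the roughness exponent is at most one. We did not prove the expected value $1/2$, nor bound the lateral extent of individual avalanches. Nonlinear barriers and the equilibrium regime below $\ell_{\rm opt}$ lie outside the model.

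## Appendix A: The steady state and its memory

Release the wall from $u=-\infty$ at time $-n$. By no passing, the result increases with $n$, and $U$ is its limit. It is monotone in the motion of the ends, including the ends of a subsegment. For $\kappa_0\ge C\ln N$,

$$\Pr\big(|U_j(t)-t|>2\kappa_0L^2\big)\le CL^3e^{-c\kappa_0}. \tag{A1}$$

To see this at $t=0$, round the following curves up to the next pin:

$$
\begin{aligned}
&t+\kappa(L^2-j^2),&&\kappa=\kappa_0+|t|/(2L^2),&&t\le0,\\
&-1-\kappa(L^2-j^2),&&\kappa=\kappa_0/(1+t),&&-1<t\le0.
\end{aligned}
$$

Except with the stated probability, all gaps and clocks that they meet lie in $[e^{-\kappa/4},\kappa/4]$. The first curve has rates at most $e^{-\kappa}$ and speed at least $1/2$, so it exhausts no clock. The second has rates at least $e^\kappa$ and speed at most $L^2\kappa^2$, so it exhausts every clock. They therefore bound the wall from above and below.

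At zero temperature, a rounded concave parabola and the stability condition give the analogous bounds.

Now let $\gamma$ be a large inverse power of $N$, and $n_0=N^4/\gamma$. Start a wall $\hat U$ at time $-n_0$ on the first pins above $-n_0-N^4$. It lies below $U$. One time unit later, by the bounds just proved, it lies above the steady wall with ends $t+\gamma(t-N^3)$.

By Eq. (2), the mean of $|U-\hat U|$ is then $O(\gamma N^3)$ for $|t|\le N^3$. Both walls sit on pins. A gap smaller than $\sqrt\gamma$ occurs in this range with probability $O(\sqrt\gamma N^4)$. By Markov's inequality, $\hat U_x=U_x$ at all integer times in the range, except with probability $O(\sqrt\gamma N^6)$. This can be made smaller than any given power of $N$.

## Appendix B: Comparison with smooth profiles

We use the units of Sec. IV B, interpolate $w$ linearly, and extend it oddly across the ends. Equation (9) and $g_L-f_{\rm c}\prec T$ imply the following.

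**(F)** At quiet times, $w$ is within $K(1+r^2)$ of an affine function on every interval of length $r$.

The next lemma is a quantitative form of Evans's perturbed test function method [16].

**Lemma.** *Let $0<\delta<1/10$ and $\lambda\ge1$, with $\lambda\ell$ dyadic and $e_0:=\delta\lambda^2/100\ge KE(\lambda)$. Let $J$ be a segment of length at least $4\lambda$, and let $t_1<t_2$ be quiet times. Let $\psi$ be smooth on $J\times[t_1,t_2]$, and polynomially bounded together with its derivatives. Assume that:*

- *on boxes of size $2\lambda\times\lambda^2$, $\psi$ is within $e_0$ of its Taylor polynomial of second order in $x$ and first order in $t$;*
- *at quiet times, $w-\psi$ is within $b_0\ge e_0$ of an affine function on intervals of length $2\lambda$.*

*(i) If $|\psi_{xx}|\le1/2$, $\psi_t\ge\psi_{xx}+\psi_{xx}^2+\delta$, and $w\le\psi$ initially and at the ends of $J$, then $w\le\psi+Cb_0$.*

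*(ii) If $\psi_t\le\psi_{xx}-\delta$, and $w\ge\psi$ initially and at the ends of $J$, then $w\ge\psi-Cb_0$.*

*Proof.* (i) Let $M=\sup(w-\psi)$ be attained within $e_0$ at $(x_0,t_0)$, and suppose $M>10b_0$.

If $x_0$ is within $\lambda$ of an end, pass to the next quiet time. At twice the distance from that end, $w-\psi\ge2(M-2e_0)-4b_0>M$. This is impossible.

Otherwise put $V=\exp(\psi_{xx}+\delta/4)$, evaluated at $(x_0,t_0)$. Then $V\le1+\psi_t-\delta/2$. Take the profile (13) with this velocity, and with slope $\psi_x$ and value $t_0+\psi+M-5e_0$ at that point.

On the sides and bottom of the box $|x-x_0|\le\lambda$, $t_0-\lambda^2\le t\le t_0$, this profile exceeds $t+\psi+M$ by at least $6e_0$. The exact trajectory that follows it is therefore above $u$ there. If $t_1$ cuts the box, the ordering at $t_1$ follows from $M>10e_0$. At $(x_0,t_0)$ that trajectory is below $u$, which contradicts no passing.

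(ii) Reverse the signs, and use the previous quiet time near an end. Take $V=1+\psi_t+\delta/2$. If $V\ge\delta/4$, then $\ln V\le\psi_{xx}-\delta/2$ and the same argument applies.

If $V<\delta/4$, then $t+\psi$ decreases at rate at least $\delta/4$, while $u$ never decreases. Going back by $\lambda^2$ contradicts maximality. Reaching $t_1$ first contradicts the initial ordering. ∎

From now on $w(t)$ is read at the next quiet time, which changes smooth functions negligibly.

Take $\delta=K^{-4}$, $\lambda\approx K^{12}$, $b_0=K^{26}$ and $\rho=K^{36}$. By (F),

$$|P_\rho w-w|\le CK\rho,\qquad|\partial_x^kP_\rho w|\le CK\rho^{1-k/2}\quad(k\ge2).$$

The function $\psi=P_{\tau+\rho}w(t)-\delta\tau-CK\rho$ has Taylor error $O(K^{19})\le e_0$. Part (ii) gives

$$D_\tau\ge-\delta\tau-K^{38}. \tag{B1}$$

## Appendix C: Details on the iteration over scales

We pass from scale to scale, as in the large-scale regularity theory of Avellaneda and Lin [17]. Each step shortens the time window by a polynomial amount, and there are $O(\ln N)$ steps.

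Equation (14) implies

$$D_{\tau+\tau'}(t)=D_\tau(t)+P_\tau D_{\tau'}(t-\tau). \tag{C1}$$

Suppose $|D_s|\le A$ throughout the window. Expand $w(t)=\sum_iP_{is}D_s(t-is)$ up to $is\approx\Lambda^2\ln^2N$, beyond which the remainder is negligible. Heat-kernel bounds give

$$|\partial_x^kP_\tau w|\le CA\ln N\,\min(\tau,s)^{-k/2},\qquad k=2,3,4. \tag{C2}$$

**Descent.** Keep the parameters used for Eq. (B1). Let $K^{45}\le s\le\Lambda^2$ and $A=K^{-3}s$. We show that $|D_s|\le A$ implies $|D_{s/2}|\le A/2$. The hypothesis holds at $s=\Lambda^2$, because $|w|\le K\Lambda^{3/2}$. Iteration then proves Eq. (15).

The lower bound is Eq. (B1). Equations (B1) and (C1) also give

$$D_\tau\le D_{\tau'}+o(A)\le2A\qquad(\tau\le\tau'\le s). \tag{C3}$$

For the barriers below, the regularity assumptions of the lemma follow from (F) and Eq. (C2).

*Step 1: the ends.* Let $d$ be the distance to an end. On $d\le\sqrt s/2$ and $3s/4\le\tau\le s$, where $\tau$ is the time since $t-s$, use

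$$\psi=P_\tau w(t-s)+8A\left[\frac d{\sqrt s}-\frac{d^2}s+\frac{s-\tau}s\right].$$

Here $\psi_\tau-\psi_{xx}=8A/s\ge\psi_{xx}^2+\delta$, and Eq. (C3) supplies the boundary ordering. Part (i) and Eq. (C3) give

$$D_\tau\le8Ad/\sqrt s+o(A)\qquad(\tau\le s). \tag{C4}$$

*Step 2: a time at which the wall is smooth.* Fix $(x,t)$. Choose $x_1$ within $\sqrt s$ of $x$ and at least $\sqrt s$ from the ends. Let $n\approx K^{5/2}$ be even, and $s_1=s/n$.

By Eq. (B1), $G=D_{s_1}+2\delta s_1\ge0$. By Eq. (C1),

$$\sum_{k=0}^{n-1}P_{ks_1}G(t-ks_1)(x_1)\le2A.$$

Some $k\ge n/2$ therefore contributes at most $4A/n$. Put $t'=t-ks_1$. We claim that $D_{s_1}(y,t')\le A/10$ for $|y-x|\le10\sqrt s$.

Suppose this fails at $y$. By Eq. (C4), $y$ is at least $\sqrt s/100$ from the ends. By (F), $G\ge A/20$ on an adjacent interval of length $c\sqrt{A/K}=c\sqrt s/K^2$. The heat kernel from $x_1$ at time $ks_1\in[s/2,s]$ is at least $c/\sqrt s$ on that interval. The contribution is then at least $c'A/K^2>4A/n$, a contradiction.

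*Step 3: evolution from that time.* On the part of the wall with $|y-x|\le10\sqrt s$, let $\tau$ be the time since $t'-s_1$ and use

$$\psi=P_\tau w(t'-s_1)+\frac A{10}+\frac{A[(y-x)^2+2\tau]}{50s}+\int_{s_1}^\tau\left[\left(\frac{CA\ln N}{\tau'}\right)^2+\delta\right]d\tau'.$$

Equation (C2) verifies the differential inequality of part (i). Step 2 gives the initial ordering, and Eq. (C3) the lateral one. The integral is $O(AK^{-1/2}\ln^2N)=o(A)$.

Hence $D_\tau(x,t)\le A/3$ for $\tau=(k+1)s_1\in[s/2,s]$. Equation (C3) gives $D_{s/2}(x,t)\le A/2$, as required.

**Ascent.** After Sec. IV C we may use $E(\lambda)=\lambda$. Suppose

$$|D_s|\le A,\qquad K^{19}\sqrt s\le A\le K^{-3}s,\qquad s\le\Lambda^2.$$

This holds where the descent ends. Apply both parts of the lemma on the whole wall, with $\delta=A/(Ks)$, $\lambda\approx\sqrt s/K^2$, $b_0=CA$ and

$$\psi_\pm=P_\tau w(t)\pm(A+2\delta\tau),\qquad s\le\tau\le Ks.$$

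Now $e_0\approx A/(100K^5)$. This exceeds both $K\lambda$ and the Taylor error $CAK^{-6}\ln N$. Equation (C2) gives $\psi_{xx}^2\le\delta$, and with $|D_s|\le A$ it justifies the choice of $b_0$. Therefore $|D_{Ks}|\le CA\le\sqrt K\,A$.

The step can thus be repeated with $A/\sqrt s\le K^{20}$ fixed. For $1\le r\le\Lambda$, take the first scale $s\ge r^2$ in this sequence. Then $|\Delta_rw|\le CA\ln N\le K^{44}r$. If $\Lambda^2<K^{45}$, the same bound follows directly from (F). In lattice units this is $\Delta_ru\prec hr/\ell$.
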